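\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\T}{{\mathbb T^3}}
\newcommand{\R}{{\mathbb R^3}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\Lb}{\mathcal L_b}
\newcommand{\Ls}{\mathcal L_s}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Stationary states and Fourier's law\\ for a thermostatted Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Boltzmann equation on the three-dimensional torus, coupled
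to a heat bath of nonuniform temperature. Evans and Pilakoutas constructed
a stationary state for this model when self collisions are weak.

We prove that a renormalised stationary state exists for every strength of
self collisions, every Knudsen number, and every measurable bath temperature
between positive bounds. The entropy of the state is controlled by
compensated integrability.

For hard spheres and smooth temperature profiles we then prove Fourier's
law. As the Knudsen number \(\eps\) tends to zero, the heat flux divided by
\(\eps\) converges strongly to \(-\kappa\nabla\tau\), where \(\tau\) is the
limiting temperature of the gas. This holds for every stationary state
satisfying the balance laws and the entropy inequality, with no restriction
on the temperature contrast. It suffices that the fraction of bath
collisions is at least a fixed multiple of \(\eps\). When this fraction
tends to zero, \(\kappa\) is the Chapman--Enskog conductivity, and the law
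also holds in long-time average from every initial datum with finite energy
and entropy.
\end{abstract}

\section{Introduction}

A gas in contact with a reservoir of nonuniform temperature cannot reach
equilibrium. One expects it to have a nonequilibrium steady state (NESS).
One also expects the heat flux in this state to be proportional to the
temperature gradient when the mean free path is short. The second statement
is Fourier's law \cite{BLR}. Evans and Pilakoutas \cite{EP} study a Boltzmann
model of this situation. They construct a stable NESS when collisions
between gas particles are rare compared with collisions with the reservoir,
and they give Fourier's law as a main reason for studying the model. The
conductivity of a gas is produced by its self collisions, however, so it
can only be seen in the opposite regime. In this paper we construct
stationary states without any restriction on self collisions and prove
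Fourier's law for them. We make no symmetry assumption, and we do not assume
that the solutions are close to a known state.

\subsection{Model and Notation}

We insert a Knudsen number \(\eps>0\) in the equation of \cite{EP}:
\begin{equation}\label{eq:B}
 \eps(\partial_tf+v\cdot\nabla_xf)
 =(1-\alpha)Q(f,M_{\tau(x)})+\alpha Q(f,f),
 \qquad (x,v)\in\T\times\R .
\end{equation}
The torus has volume one, \(f(t)\) is a probability density, and
\(0\le\alpha<1\). The operator \(Q\) has the isotropic kernel
\(|v-v_*|^\gamma/(4\pi)\), \(\gamma\ge0\); hard spheres correspond to
\(\gamma=1\). The bath distribution is
\(M_\tau(v)=(2\pi\tau)^{-3/2}e^{-|v|^2/(2\tau)}\), where \(\tau\) is
measurable and
\begin{equation}\label{eq:tau}
 0<\tau_-\le\tau(x)\le\tau_+<\infty .
\end{equation}
Throughout, \(\delta=1-\alpha\), \(M=M_{\tau(x)}\) and
\(\jv=(1+|v|^2)^{1/2}\). If \(u_f\) is the local mean velocity, the heat
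flux and the energy current are
\[
 h_f=\frac12\int_\R(v-u_f)|v-u_f|^2f\dd v,\qquad
 q_f=\frac12\int_\R v|v|^2f\dd v .
\]

Solutions are renormalised solutions in the sense of DiPerna and Lions.
We call a solution \emph{admissible} if it also satisfies the local balance
laws for mass and momentum and the entropy inequality. The definitions are
in Section~\ref{sec:solutions}. For hard spheres and \(\tau\in C^1\), every
stationary state with a Gaussian upper bound is admissible, including
those of \cite{EP}.

\subsection{Main Results}

For Fourier's law we will assume
\begin{equation}\label{eq:cond}
 1-\alpha\ge\Lambda\,\eps\,\|\nabla\tau\|_\infty ,
\end{equation}
where \(\Lambda\) is a sufficiently large constant depending only on
\(\tau_\pm\). Existence needs no such condition.

\begin{theorem}[Existence of stationary states]\label{thm:exist}
Let \(\gamma\ge0\), \(\eps>0\) and \(0\le\alpha<1\), and let \(\tau\)
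satisfy \eqref{eq:tau}.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:B} has a stationary state \(F\) with
\[
 \int_{\T\times\R}\jv^{2+\gamma}F\le C,\qquad
 \int_{\T\times\R}F|\log F|\le C\Bigl(1+\frac{1-\alpha}\eps\Bigr)^{4/3},
\]
where \(C\) depends only on \(\gamma\) and \(\tau_\pm\).
\item[(ii)] Every probability density with finite energy and entropy is the
initial datum of a global solution.
\item[(iii)] If \(\gamma=1\), \(\tau\in C^1(\T)\) and \eqref{eq:cond} holds,
the solutions in (i) and (ii) can be chosen admissible.
\end{enumerate}
\end{theorem}

Part (ii) is a routine variant of the DiPerna--Lions theorem, included for
use in Theorem~\ref{thm:dynamic}. The main assertion is (i).

Section~\ref{sec:coeff} defines, for each \(\alpha\in[0,1]\), a positive
density profile \(\varrho_\alpha(x)\) and a positive coefficient
\(\kappa_\alpha(\rho)\) in terms of the linearised collision operators.
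For \(\alpha=1\), the profile \(\varrho_1\) is proportional to \(1/\tau\),
and \(\kappa_1\) is the Chapman--Enskog conductivity of hard spheres at
temperature one. This constant depends neither on the density nor on the
bath.

\begin{theorem}[Fourier's law]\label{thm:fourier}
Let \(\gamma=1\) and let \(\tau\in C^2(\T)\) be positive and nonconstant.
Let \(\eps\to0\) and \(\alpha=\alpha_\eps\to\alpha_0\in[0,1]\), subject to
\eqref{eq:cond}. Let \(F_\eps\) be any admissible stationary states of
\eqref{eq:B}. Then
\(F_\eps\to\varrho_{\alpha_0}M_\tau\) in \(L^1(\jv^3\dd v\dd x)\), and
\[
 \frac{h_{F_\eps}}\eps\longrightarrow-\kappa\nabla\tau
 \quad\text{in }L^1(\T),\qquad
 \kappa=\sqrt\tau\,\kappa_{\alpha_0}(\varrho_{\alpha_0}).
\]
The rescaled energy current \(q_{F_\eps}/\eps\) has the same limit in the
sense of distributions, and in \(L^1\) if \(\alpha_0<1\). The entropy
dissipation \(D\), defined in Section~\ref{sec:collisions}, satisfies
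\[
 \frac{D[F_\eps]}{\eps^2}\longrightarrow
 \int_\T\kappa\frac{|\nabla\tau|^2}{\tau^2}\dd x .
\]
\end{theorem}

In particular the temperature of the gas converges in measure to \(\tau\),
so the limit relates the heat flux of the gas to its own temperature.

The stationary states are not known to be stable when \(\alpha\) is close to
one. The next theorem shows that Fourier's law does not depend on their
stability.

\begin{theorem}[Fourier's law from arbitrary data]\label{thm:dynamic}
In the setting of Theorem~\ref{thm:fourier}, suppose \(\alpha_0=1\). Let
\(f_\eps\) be any admissible solutions of \eqref{eq:B}, with no bound on the
initial data uniform in \(\eps\). Then
\[
 \lim_{\eps\to0}\limsup_{T\to\infty}\frac1T\int_0^T
 \Bigl(\|f_\eps(t)-\varrho_1M_\tau\|_{L^1(\jv^3)}
 +\Bigl\|\frac{h_{f_\eps(t)}}\eps+\kappa_1\sqrt\tau\,\nabla\tau\Bigr\|_{L^1}
 \Bigr)\dd t=0 .
\]
\end{theorem}

After a change of parameters, both theorems apply to
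\[
 \partial_tf+v\cdot\nabla_xf=\lambda Q(f,M_{\tau(x)})+\frac1\eps Q(f,f)
\]
with fixed \(\lambda\ge\Lambda\|\nabla\tau\|_\infty\). This is the usual
hydrodynamic scaling, with the bath as a term of lower order.

We do not prove that the stationary states are bounded or unique at fixed
\(\eps\); Theorem~\ref{thm:fourier} shows only that they all have the same
asymptotics. We also do not treat baths weaker than \eqref{eq:cond}. For
\(1-\alpha\) of order \(\eps^2\), the gas temperature should differ from
\(\tau\) at leading order. Our proof of Fourier's law does not cover
\(\gamma<1\), because the bath controls moments of order \(2+\gamma\) and the
heat flux is a third moment.

\subsection{Previous Work}

\subsubsection{Nonequilibrium Stationary States}

We refer to \cite{EM} for a survey.

\paragraph{Thermostatted models.}
The closest result is \cite[Theorem~1.1]{EP}. For small \(\alpha\) it gives a
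stationary state with Gaussian bounds, which is unique and exponentially
attracting in a bounded class. These conclusions are stronger than those of
Theorem~\ref{thm:exist}, but the proof treats self collisions as a
perturbation. Earlier work concerns a uniform bath with weak self collisions
\cite{FG}, spatially homogeneous gases \cite{CLM}, and the BGK analogue of
\eqref{eq:B} \cite{EvM}.

\paragraph{Thermal walls.}
In general three-dimensional domains, stationary states have been
constructed for nearly constant wall temperature \cite{EGKM13,Medina}. For
large data, Arkeryd and Nouri obtained \(L^1\) solutions in a slab
\cite{AN00}, and in higher dimension with given inflow and a kernel truncated
at small velocities \cite{AN02}. A basic difficulty in these problems is that
the stationary equation bounds the entropy dissipation but not the entropy.
To our knowledge, Theorem~\ref{thm:exist} is the first existence result for
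\eqref{eq:B} outside the perturbative regime.

\subsubsection{Hydrodynamic Limits}

\paragraph{Expansions.}
Stationary solutions near a solution of the fluid equations were constructed
in a slab in \cite{ELM}, and in three dimensions, for temperature variations
of order \(\eps\), in \cite{EGKM18}. Variations that are small but
independent of \(\eps\) are treated in \cite{EGMW}; see \cite{HWWY} for a
time-dependent planar problem. Esposito, Garrido, Lebowitz and Marra
\cite{EGLM} use an expansion to obtain the diffusive limit of a Boltzmann
equation with an added linear collision term that does not conserve
momentum. These results describe solutions in a neighbourhood of an
approximate solution.

\paragraph{Entropy methods.}
The programme of Bardos, Golse and Levermore \cite{BGL} applies to all
renormalised solutions. Golse and Saint-Raymond \cite{GSR04,GSR09} completed
it for the incompressible Navier--Stokes--Fourier limit. Its starting point
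is a relative entropy of order \(\eps^2\) with respect to a global
Maxwellian, so the temperature variations are of order \(\eps\). From this
theory we take the use of square roots of the density and of weak limits of
normalised collision integrands; see also \cite{MT} for a linear collision
operator. In our problem the temperature variations are of order one and no
smallness is assumed. It is useful to treat all solutions, since renormalised
solutions of the hard-sphere equation need not be unique, according to the
recent preprint \cite{OAI}.

\subsubsection{Compensated Integrability}

Serre \cite{Serre} proved that the determinant of a positive symmetric
tensor gains integrability when its divergence is controlled. He applied
this to the mass and momentum tensor of the Boltzmann equation. The estimate
gives no information where the gas is cold. We combine it with a rough form
of the entropy dissipation inequality for the bath, whose precise form is due
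to Bisi, Ca\~nizo and Lods \cite{BCL}.

\subsection{Method of Proof}

\paragraph{Existence.}
The bath bounds the energy and the entropy dissipation of a stationary
state. Its dissipation prevents concentration in velocity, and so keeps the
pressure tensor from degenerating. The divergence of this tensor is the
friction exerted by the bath, to which self collisions do not contribute.
Serre's inequality then prevents concentration in space. This gives an
entropy bound for every \(\alpha<1\). We solve a truncated equation by a
fixed-point argument and pass to the limit by the methods of
\cite{DL,Lions}.

\paragraph{Fourier's law.}
At stationarity \(D\le\eps\int q_f\cdot\nabla(1/\tau)\). We prove a bound in
the other direction at each point of space. The heat flux is bounded by the
square root of the self-collision dissipation plus the bath dissipation.
This bound needs no control of the density and includes large velocities.
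Under \eqref{eq:cond} the two inequalities give \(D=O(\eps^2)\). We can then
pass to a weak limit in the equation. The limit uses all the dissipation
allowed by the entropy inequality, and this forces strong convergence.

\paragraph{Plan of the paper.}
Section~\ref{sec:model} contains the definitions. Section~\ref{sec:apriori}
proves the moment and entropy bounds, and Section~\ref{sec:existence} proves
Theorem~\ref{thm:exist}. Section~\ref{sec:hydro} gives the estimates at small
Knudsen number. Theorems~\ref{thm:fourier} and~\ref{thm:dynamic} are proved
in Section~\ref{sec:fourier}.

\section{The Thermostatted Boltzmann Model}\label{sec:model}

\subsection{Collisions and Dissipation}\label{sec:collisions}

For \(\sigma\in\mathbb S^2\), let
\(v'=\frac12(v+v_*+|v-v_*|\sigma)\) and \(v_*'=v+v_*-v'\). Primes and stars
denote evaluation at these velocities. Put
\[
 B=\frac{|v-v_*|^\gamma}{4\pi},\qquad
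 \dd\mu=B\dd\sigma\dd v_*\dd v,\qquad
 Q(F,G)=\int(F'G_*'-FG_*)B\dd\sigma\dd v_* .
\]
The gain term is written \(Q^+\). The measure \(\mu\) is unchanged when the
two particles are exchanged, or when incoming and outgoing velocities are
exchanged. Also \(M'M_*'=MM_*\).

Let \(\Psi(a,b)=a\log(a/b)-a+b\ge0\). The local dissipations are
\[
 d_b=\int\Psi(fM_*,f'M_*')\dd\mu,\qquad
 d_s=\frac12\int\Psi(ff_*,f'f_*')\dd\mu,\qquad d=\delta d_b+\alpha d_s .
\]
Their integrals over \(\T\) are \(D_b\), \(D_s\) and \(D\). We will use
Young's inequality in the form
\begin{equation}\label{eq:young}
 a\psi\le\Psi(a,b)+be^\psi,\qquad\psi\in\mathbb R .
\end{equation}
Set \(\Delta_b=\sqrt{f'M_*'}-\sqrt{fM_*}\) and
\(\Delta_s=\sqrt{f'f_*'}-\sqrt{ff_*}\). Since
\(\Psi(a,b)+\Psi(b,a)\ge4(\sqrt a-\sqrt b)^2\),
\begin{equation}\label{eq:sqrt}
 2\|\Delta_b\|_\mu^2\le d_b,\qquad\|\Delta_s\|_\mu^2\le d_s ,
\end{equation}
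where the subscript \(\mu\) refers to \(L^2(\mu)\).

\subsection{Macroscopic Fields}

We write \(\rho=\int f\dd v\), \(m=\rho u=\int vf\dd v\),
\(P=\int v\otimes vf\dd v\), and
\[
 A=\tfrac12v(|v|^2-5\tau),\qquad\text{so that}\qquad
 \int Af\dd v=q_f-\tfrac52\tau m .
\]
For a function \(\rho(x)\), differentiation gives
\begin{equation}\label{eq:stream}
 v\cdot\nabla_x(\rho M)
 =M\Bigl(\frac{v\cdot\nabla(\rho\tau)}\tau-\rho A\cdot\nabla\frac1\tau\Bigr).
\end{equation}

\subsection{Types of Solutions}\label{sec:solutions}

For \(j\ge1\), let \(\beta_j(z)=j\log(1+z/j)\).

\begin{definition}[Renormalised solution]
A function \(f\ge0\) on \((0,\infty)\times\T\times\R\) is a solution of
\eqref{eq:B} if the following hold. For almost every \(t\), \(f(t)\) has
mass one, and \(f(\jv^{2+\gamma}+|\log f|)\) is integrable over bounded time
intervals. The total gain \(\delta Q^+(f,M)+\alpha Q^+(f,f)\), divided by
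\(1+f\), is locally integrable. For every \(j\),
\[
 \eps(\partial_t+v\cdot\nabla_x)\beta_j(f)
 =\beta_j'(f)\bigl[\delta Q(f,M)+\alpha Q(f,f)\bigr]
\]
in the sense of distributions. The solution has datum \(f_{\rm in}\) if this
holds with initial value \(\beta_j(f_{\rm in})\). A stationary state is a
solution independent of \(t\).
\end{definition}

\begin{definition}[Admissible solution]
Let \(\gamma=1\) and \(\tau\in C^1\). A solution is admissible if
\begin{equation}\label{eq:balance}
 \partial_t\rho+\nabla\cdot m=0,\qquad
 \eps(\partial_tm+\nabla\cdot P)=\delta\int vQ(f,M)\dd v
\end{equation}
in the sense of distributions, and there is \(C_f<\infty\) such that
\begin{equation}\label{eq:entropy}
 \int_0^TD\dd t\le
 \eps\int_0^T\!\!\int_{\T\times\R}fA\cdot\nabla\frac1\tau+C_f
 \qquad\text{for all }T>0 .
\end{equation}
\end{definition}

For a stationary state, \(\int m\cdot\nabla\log\tau=0\), so
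\eqref{eq:entropy} says that \(D\le\eps\int q_f\cdot\nabla(1/\tau)\). If the
state has a Gaussian upper bound, equality holds by
\cite[Proposition~5.4]{EP}, whose proof is not affected by the factor
\(\eps\). In that case \eqref{eq:balance} follows by testing with \(1\) and
\(v\).

\subsection{Transport Coefficients}\label{sec:coeff}

Let \(\gamma=1\). At fixed \(x\), write \((g,\tilde g)=\int g\tilde gM\dd v\),
\(\|g\|^2=(g,g)\) and \(\|g\|_*^2=(\jv g,g)\). Let \(\Pi\) be the orthogonal
projection onto \(\mathcal N=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}\),
and put \(g^\perp=g-\Pi g\). The components of \(A\) lie in
\(\mathcal N^\perp\). Define
\[
 \Lb g=-M^{-1}Q(Mg,M),\qquad
 \Ls g=-M^{-1}\bigl[Q(Mg,M)+Q(M,Mg)\bigr],
\]
and \(\Gamma g=\frac12\sqrt{MM_*}\,(g'+g_*'-g-g_*)\). The two operators are
symmetric, with
\[
 (g,\Lb g)=\frac12\int MM_*(g'-g)^2\dd\mu,\qquad
 (g,\Ls g)=\|\Gamma g\|_\mu^2 .
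\]
Both forms are at most \(C\|g\|_*^2\), and
\begin{equation}\label{eq:gap}
 (g,\Ls g)\ge c\|g^\perp\|_*^2,\qquad
 (g,\Lb g)\ge c\|g-(g,1)\|_*^2 .
\end{equation}
The first inequality is classical; see \cite[Theorem~1.1]{Mouhot}. The second
follows from it, because \((g,\Ls g)\le2(g,\Lb g)\) and, on the
finite-dimensional space \(\mathcal N\), the bath form vanishes only on
constants. In the variable \(v/\sqrt\tau\), each operator is \(\sqrt\tau\)
times the operator at temperature one. The constants therefore depend only
on \(\tau_\pm\).

Now take \(\tau=1\) and put \(\mathcal A=(1-\alpha)\Lb+\alpha\rho\Ls\), where
\(\alpha\in[0,1]\) and \(\rho>0\). We allow \(\rho=0\) if \(\alpha<1\). By the
Lax--Milgram theorem there are unique \(Y_i\in\mathcal N^\perp\) with
\(\|Y_i\|_*<\infty\) and \(\mathcal AY_i-A_i\in\mathcal N\). By rotation and
reflection symmetry, \(Y=(Y_1,Y_2,Y_3)\) satisfies
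\begin{equation}\label{eq:coeff}
 \mathcal AY=A+\eta_\alpha(\rho)\,v,\qquad
 \rho\,(A_i,Y_j)=\kappa_\alpha(\rho)\one_{\{i=j\}}
\end{equation}
for two scalars \(\eta_\alpha(\rho)\) and \(\kappa_\alpha(\rho)>0\). For
\(\alpha=1\) we have \(\eta_1=0\) and \(\kappa_1=(A_1,\Ls^{-1}A_1)\), which is
the Chapman--Enskog formula. For \(\alpha<1\), the function
\(\eta_\alpha=(1-\alpha)(\Lb v_1,Y_1)\) is smooth and bounded on
\([0,\infty)\), by \eqref{eq:gap}.

The positive solutions of
\begin{equation}\label{eq:ode}
 \tau R'(\tau)=R(\tau)\bigl(\eta_\alpha(R(\tau))-1\bigr)
\end{equation}
are ordered, and \(R(\tau)/R(1)\) is bounded above and below on
\([\tau_-,\tau_+]\). Exactly one of them has \(\int_\T R(\tau(x))\dd x=1\),
and we set \(\varrho_\alpha(x)=R(\tau(x))\). Finally, with \(Y\) evaluated at
density \(\varrho_\alpha(x)\), put
\begin{equation}\label{eq:corrector}
 Z^\alpha(x,v)=-\frac{\varrho_\alpha}\tau\,Y(v/\sqrt\tau)\cdot\nabla\tau,
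 \qquad\text{so that}\qquad
 (A,Z^\alpha)=-\sqrt\tau\,\kappa_\alpha(\varrho_\alpha)\nabla\tau .
\end{equation}

\section{A Priori Estimates}\label{sec:apriori}

The estimates of this section hold for truncated bath kernels. For
\(1\le N\le\infty\), let \(B_N=\min\{|v-v_*|,N\}^\gamma/(4\pi)\). Write
\(\mu_N\), \(L_Nf\), \(d_b^N\) and \(D_b^N\) for the versions of \(\mu\),
\(Q(f,M)\), \(d_b\) and \(D_b\) with this kernel, and put
\(\nu_N=\min\{\jv,N\}^\gamma\). Constants are independent of \(N\) and \(x\).

\subsection{Moment Bounds}

\begin{lemma}\label{lem:drift}
For \(k\ge2\),
\begin{equation}\label{eq:drift}
 \int M_*(|v'|^k-|v|^k)B_N\dd\sigma\dd v_*\le C_k-c_k\nu_N\jv^k .
\end{equation}
Let \(\theta=1/(4\tau_+)\). There are \(c_1,R_0>0\) such that, for
\(f=f(v)\ge0\) and measurable \(S\subset\{|v|>R_0\}\),
\begin{equation}\label{eq:tail}
 c_1\int_S\nu_N\jv^2f\dd v\le
 \int_{v\in S}\Psi(fM_*,f'M_*')\dd\mu_N
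 +\int_{v\in S}f'M_*'e^{\theta(|v|^2-|v'|^2)}\dd\mu .
\end{equation}
\end{lemma}

\begin{proof}
We have \(|v'-\frac12(v+|v|\sigma)|\le|v_*|\). The average of
\(|\frac12(v+|v|\sigma)|^k\) over the sphere is \(2|v|^k/(k+2)\le|v|^k/2\).
Hence the average of \(|v'|^k\) is at most \(\frac34|v|^k+C_k|v_*|^k\). For
every \(l\ge0\), the integral \(\int\langle v_*\rangle^lM_*B_N\dd\sigma\dd v_*\)
is comparable to \(\nu_N(v)\). This proves \eqref{eq:drift}. For
\eqref{eq:tail}, apply \eqref{eq:young} with \(a=fM_*\), \(b=f'M_*'\) and
\(\psi=\theta(|v|^2-|v'|^2)\). Integrate in \(\sigma\) and \(v_*\), use
\eqref{eq:drift} with \(k=2\), and integrate over \(S\).
\end{proof}

\subsection{An Entropy Bound by Compensated Integrability}

We use the following inequality of Serre. If \(\mathsf T\in L^1(\mathbb R^4)\)
is a compactly supported field of nonnegative symmetric \(4\times4\) matrices
with row divergence in \(L^1\), then
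\begin{equation}\label{eq:serre}
 \int(\det\mathsf T)^{1/3}\le C\|\Div\mathsf T\|_{L^1}^{4/3}.
\end{equation}
This is \cite[Theorem~2.3]{Serre} on a large ball, applied to mollifications
of \(\mathsf T\), followed by Fatou's lemma.

\begin{proposition}[Entropy bound]\label{prop:entropy}
Let \(f(t)\), \(0<t<3\), be probability densities, and put
\(\mathsf T=\int(1,v)\otimes(1,v)f\dd v\). Then
\[
 \int_1^2\!\!\int_{\T\times\R}f|\log f|
 \le C\int_0^3D_b^1\dd t
 +C\bigl(\|\mathsf T\|_{L^1}+\|\Div_{t,x}\mathsf T\|_{L^1}\bigr)^{4/3},
\]
where the norms are taken over \((0,3)\times\T\), and \(C\) depends only on
\(\gamma,\tau_\pm\).
\end{proposition}

\begin{proof}
Assume the right side is finite. Fix \((t,x)\) with \(\rho>0\) and put
\(G=f/\rho\). Apply \eqref{eq:young} with \(\psi=\frac12\log^+G(v)\). Since
\(\int M_*B_1\dd\sigma\dd v_*\ge c\) and \(B_1\le1/(4\pi)\),
\[
 c\int f\log^+G\dd v\le d_b^1+\rho
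 +\int f(u)\int k(v,u)\sqrt{G(v)}\dd v\dd u .
\]
Here \(k\) is the kernel of \(Q^+(\cdot,M)\) for \(\gamma=0\). Its Carleman
representation \cite[Section~2.1]{EP} is
\[
 k(v,u)=\frac1{\pi|v-u|}\int_{(v-u)^\perp}
 \frac{M(v+z)}{(|v-u|^2+|z|^2)^{1/2}}\dd z\le\frac C{|v-u|}.
\]
As \(\int k(v,u)\dd v=1\), we obtain \(\int k(v,u)^2\dd v\le C\). The
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:velocity-entropy}
 \int f\log^+G\dd v\le C(d_b^1+\rho).
\end{equation}

Let \(\Theta\) be the covariance matrix of \(G\), so that
\(\det\mathsf T=\rho^4\det\Theta\). Gaussians maximise entropy at fixed
covariance, so \(\frac12\log\det\Theta\ge-\int G\log G-C\). With
\(X=(\det\mathsf T)^{1/3}\), this gives
\[
 \frac43\rho\log\rho-\frac23\int f\log G\dd v-C\rho
 \le\rho\log X\le\rho\log\rho+X .
\]
Hence \(\rho\log\rho\le3X+2\int f\log G\dd v+C\rho\). By
\eqref{eq:velocity-entropy},
\[
 \int f\log f\dd v=\int f\log G\dd v+\rho\log\rho\le3X+C(d_b^1+\rho).
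\]
Extend \(\mathsf T\) periodically in \(x\). Multiply it by a smooth cutoff
supported in \(0<t<3\) and equal to one on \([1,2]\times[0,1]^3\), and apply
\eqref{eq:serre}. This bounds the integral of \(X\). Finally,
\(\int f\log^-f\le C\int\jv^2f\), which is controlled by
\(\|\mathsf T\|_{L^1}\).
\end{proof}

\subsection{Two Compactness Lemmas}

The first lemma is a standard form of velocity averaging.

\begin{lemma}\label{lem:average}
Let \(I\) be a bounded interval and let \(f_n\ge0\) be weakly relatively
compact in \(L^1(I\times\T\times\R)\). Suppose that
\((\partial_t+v\cdot\nabla_x)\beta_j(f_n)\) is bounded in
\(L^1(I\times\T\times\{|v|<R\})\) for all \(j,R\). Then \(\int f_n\varphi\dd v\)
is relatively compact in \(L^1(I\times\T)\) for every bounded continuous
\(\varphi(v)\).
\end{lemma}

\begin{proof}
By uniform integrability we may replace \(f_n\) by \(u_n=\zeta\beta_j(f_n)\),
where \(\zeta(t,v)\) is a smooth cutoff. For \(s>0\), put
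\(u_n^s=(1+s(\partial_t+v\cdot\nabla_x))^{-1}u_n\). Both \(u_n^s\) and its
transport derivative are weakly relatively compact in \(L^1\). Its velocity
averages are therefore locally compact in \(L^1\), by \cite{GLPS}. Moreover,
\(\|u_n-u_n^s\|_{L^1}\le Cs\) uniformly in \(n\).
\end{proof}

The second lemma is Lions's compactness of the gain term \cite{Lions}, with
the Fourier argument of \cite{BD}. For \(\Phi\in L^1(\mathbb R^6)\), define
\(\mathcal G\Phi\) by
\(\int\varphi\,\mathcal G\Phi\dd v
=\frac1{4\pi}\int\Phi(v,v_*)\varphi(v')\dd\sigma\dd v_*\dd v\).

\begin{lemma}\label{lem:gain}
If \(\Phi_n\rightharpoonup\Phi\) weakly in \(L^1(\mathbb R^6)\), then
\(\mathcal G\Phi_n\to\mathcal G\Phi\) strongly in \(L^1(\R)\).
\end{lemma}

\begin{proof}
Use the variables \(V=(v+v_*)/2\) and \(z=v-v_*\), and let \(\hat\Phi\) be the
Fourier transform in \(V\). Then
\[
 \widehat{\mathcal G\Phi}(\xi)
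 =\int\hat\Phi(\xi,z)\frac{\sin(|\xi||z|/2)}{|\xi||z|/2}\dd z .
\]
For \(\Phi\) supported in a fixed ball, the Cauchy--Schwarz inequality gives
\(\|\nabla\mathcal G\Phi\|_{L^2}\le C\|\Phi\|_{L^2}\), and \(\mathcal G\Phi\)
is also supported in a fixed ball. Up to a uniformly small error in \(L^1\),
the \(\Phi_n\) are uniformly bounded and supported in one ball. Since
\(\mathcal G\) is a contraction in \(L^1\), the sequence \(\mathcal G\Phi_n\)
is relatively compact. Its only limit point is \(\mathcal G\Phi\).
\end{proof}

\section{Existence of Stationary States}\label{sec:existence}

In this section \(\eps\) and \(\alpha\) are fixed. We construct the stationary
state and the solution of the Cauchy problem together.

\subsection{A Truncated Equation}

Let \(\chi:[0,\infty)\to[0,1]\) be continuous, equal to one on \([0,1]\) and
to zero on \([2,\infty)\). Let \(Q_n(f)\) be \(Q(f,f)\) with kernel
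\[
 \frac{B\,\chi\bigl((|v|^2+|v_*|^2)/n^2\bigr)}{1+\rho/n}.
\]
It conserves mass, momentum and energy at each \(x\). Consider
\begin{equation}\label{eq:approx}
 \eps(\partial_t+v\cdot\nabla_x)f
 =\delta L_Nf+\alpha Q_n(f)+\frac\delta n(M_1-f).
\end{equation}
Write \(H(g)=\int_{\T\times\R}g\log g\) and \(k=\gamma+4\). Let \(D^n\) be the
total dissipation with the two truncated kernels, and put
\(s_f=\frac12\int|v|^2L_Nf\dd v\). For the Cauchy problem, restrict
\(f_{\rm in}\) to \(|v|\le n\), normalise it to mass \(1-1/n\), and add
\(M_1/n\). The resulting data \(f_{\rm in}^n\) converge to \(f_{\rm in}\) in
\(L^1\), with bounded energy and entropy.

\begin{lemma}\label{lem:approx}
For \(N<\infty\), equation \eqref{eq:approx} has a stationary solution, and a
global solution with datum \(f_{\rm in}^n\). Both have mass one and a bounded
moment of order \(k\), and satisfy
\begin{equation}\label{eq:approx-H}
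 \eps\frac{\dd}{\dd t}H(f)+D^n
 \le-\delta\int_\T\frac{s_f}\tau\dd x+\frac\delta n\int_{\T\times\R}|v|^2f .
\end{equation}
\end{lemma}

\begin{proof}
Put \(\omega=N^\gamma+n(2n)^\gamma\), which bounds both collision
frequencies. With \(\vartheta=\delta/(\delta+n\omega)\) and
\(\ell=\eps(1-\vartheta)/\omega\), the equation reads
\(\ell(\partial_t+v\cdot\nabla_x)f+f=\mathcal F(f)\), where
\[
 \mathcal F(g)=(1-\vartheta)\Bigl[\delta\Bigl(g+\frac{L_Ng}\omega\Bigr)
 +\alpha\Bigl(g+\frac{Q_n(g)}\omega\Bigr)\Bigr]+\vartheta M_1 .
\]
Let \(\mathcal K\) be the set of probability densities with
\(\int|v|^kg\le K_1\) and \(H(g)\le K_2\). It is convex, weakly compact in
\(L^1\), and invariant under free transport. We claim that
\(\mathcal F(\mathcal K)\subset\mathcal K\) if \(K_1\) and then \(K_2\) are
large.

Each of the two collision steps preserves mass and positivity, and increases
the moment of order \(k\) by at most a constant. The factor
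\(1-\vartheta<1\) therefore lets us choose \(K_1\). At fixed \(x\), the bath
step is a Markov operator preserving \(M\), so it does not increase
\(\int g\log(g/M)\dd v\). It thus increases \(H\) by at most a constant
depending on \(K_1\). For the other step put \(G=g/\rho\). Then
\((g+Q_n(g)/\omega)/\rho\) is the common marginal of the image of
\(G\otimes G\) under a Markov operator on pairs of velocities. This operator
performs a collision with a probability depending only on the relative speed
and total energy, so it preserves Lebesgue measure. By Jensen's inequality
and subadditivity of entropy, this step does not increase \(H\). Convexity of
\(H\) now lets us choose \(K_2\).

The map \(\mathcal F\) is Lipschitz in \(L^1\) on nonnegative functions.
Enlarge \(K_1\) and \(K_2\) so that \(f_{\rm in}^n\in\mathcal K\). Duhamel's
formula expresses \(f(t)\) as a convex combination of free transports of
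\(f_{\rm in}^n\) and of \(\mathcal F(f(s))\). Picard iteration gives a global
solution with values in \(\mathcal K\).

For the stationary solution, let \(\mathcal R=(1+\ell v\cdot\nabla_x)^{-1}\).
This is an average of free transports, so \(\mathcal F\circ\mathcal R\)
preserves \(\mathcal K\). We check that it is weakly continuous. If
\(g_i\rightharpoonup g\) in \(\mathcal K\), then
\(f_i=\mathcal Rg_i\rightharpoonup\mathcal Rg\), and the velocity averages
converge strongly by Lemma~\ref{lem:average}. Testing \(Q_n(f_i)\) with a
continuous compactly supported function gives an integral
\[
 \int\frac{f_i(x,v)f_i(x,v_*)}{1+\rho_i(x)/n}\,\phi(x,v,v_*)\dd v_*\dd v\dd x
\]
with \(\phi\) continuous and compactly supported. This integral is at most
\(n\|\phi\|_\infty\) in absolute value. It converges when \(\phi\) is a product
of functions of one variable each, and hence for every \(\phi\). The
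Schauder--Tychonoff theorem gives \(g=\mathcal F(\mathcal Rg)\), and
\(f=\mathcal Rg\) is a stationary solution.

Both solutions satisfy \(f\ge cM_1\) for some \(c>0\), and both \(f(t)\) and
\(\mathcal F(f(t))\) lie in \(\mathcal K\). Since
\(g\log^+f\le g\log^+g+f\), the function \((f+\mathcal F(f))|\log f|\) has
bounded integral. The gain terms in \eqref{eq:approx} are at most
\(C\mathcal F(f)\), and the loss terms are at most \(Cf\). We may therefore
multiply \eqref{eq:approx} by truncations of \(\log f\), use the chain rule
along characteristics, and remove the truncation by dominated convergence.
The collision integrals converge absolutely and can be symmetrised. The bath
contributes \(-\delta D_b^N-\delta\int s_f/\tau\). For the last term we use
\((M_1-f)\log f\le(M_1-f)\log M_1\). This proves \eqref{eq:approx-H}.
\end{proof}

\subsection{Uniform Bounds}

By \eqref{eq:drift} and conservation of energy in self collisions,
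\[
 \eps\frac{\dd}{\dd t}\int|v|^2f+c\delta\int\nu_N\jv^2f\le C\delta,\qquad
 \eps\frac{\dd}{\dd t}\int|v|^kf+c\delta\int\nu_N\jv^kf\le C_n ,
\]
with constants independent of \(N\). The first inequality bounds the energy
uniformly in \(t,n,N\). By the second we can choose \(N=N(n)\ge n\) so that
the solution, now called \(f_n\), satisfies
\begin{equation}\label{eq:N}
 \int_0^T\!\!\int_{\jv>N}\jv^{\gamma+3}f_n\le\frac{1+T}n
 \qquad\text{for all }T>0 .
\end{equation}
Thus the moment of order \(2+\gamma\) is bounded after integration in time.
In the stationary case it is bounded by a constant depending only on
\(\gamma,\tau_\pm\). The local balance laws are
\begin{equation}\label{eq:approx-balance}
\begin{gathered}
 \eps(\partial_t\rho+\nabla\cdot m)=\frac\delta n(1-\rho),\qquad
 \eps(\partial_tm+\nabla\cdot P)=\delta\int vL_Nf_n\dd v-\frac\delta nm,\\
 \eps\bigl(\tfrac12\partial_t\tr P+\nabla\cdot q\bigr)
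 =\delta s_{f_n}+\frac\delta{2n}(3-\tr P).
\end{gathered}
\end{equation}

We have \(|s_f|\le C\int\jv^{2+\gamma}f\dd v\). For the Cauchy problem,
\eqref{eq:approx-H} therefore bounds the entropy and the dissipation on
bounded time intervals. For the stationary solution it gives
\(D^n\le C\delta\), and so \(D_b^1\le C\). By \eqref{eq:approx-balance},
\(\|\Div\mathsf T\|_{L^1}\le C\delta/\eps\).
Proposition~\ref{prop:entropy} then gives the entropy bound of
Theorem~\ref{thm:exist}(i) for \(f_n\). In both cases,
\begin{equation}\label{eq:uniform}
 \int_0^T\Bigl(\int f_n(\jv^{2+\gamma}+|\log f_n|)+D^n\Bigr)\dd t\le C_T .
\end{equation}

\subsection{Passage to the Limit}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Write \eqref{eq:approx} as \((\partial_t+v\cdot\nabla_x)f_n+a_nf_n=g_n\), where
\(g_n\) is the total gain. Then
\[
 c\le a_n\le C\jv^\gamma\Bigl(1+\int\langle u\rangle^\gamma f_n(u)\dd u\Bigr).
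\]
By \eqref{eq:uniform}, a subsequence converges weakly in \(L^1\), on bounded
time intervals, to some \(f\). Also \(a_n\) is uniformly integrable on each
set \(\Omega=(0,T)\times\T\times\{|v|<R\}\). Let \(a\) and \(g\) be the
frequency and gain of \eqref{eq:B} for \(f\), divided by \(\eps\).

\emph{Convergence of the collision terms.}
Since \(\beta_j'(f_n)a_nf_n\le ja_n\), integration of the equation for
\(\beta_j(f_n)\) bounds \(\beta_j'(f_n)g_n\) in \(L^1(\Omega)\).
Lemma~\ref{lem:average} applies. Along a further subsequence, for almost
every \((t,x)\), we have \(\int f_n\varphi\dd v\to\int f\varphi\dd v\) for
all \(\varphi\) in a countable dense subset of \(C_c(\R)\).

Put \(U_n(t,x)=\int f_n(\jv^{2+\gamma}+|\log f_n|)\dd v\). Fix such a point
\((t,x)\), and consider the indices for which \(U_n(t,x)\le K\). Along these
indices \(\jv^\gamma f_n(t,x,\cdot)\) is weakly compact in \(L^1(\R)\), so it
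converges weakly to \(\jv^\gamma f(t,x,\cdot)\). The products
\(f_n\otimes f_n\) and \(f_n\otimes M\), multiplied by their truncated
kernels, then converge weakly in \(L^1(\mathbb R^6)\). Along these indices,
\(a_n\to a\) pointwise in \(v\), and \(g_n\to g\) in \(L^1(\R)\) by
Lemma~\ref{lem:gain}. The set \(\{U_n>K\}\) has measure at most \(C_T/K\).
Hence
\[
 g_n\to g\ \text{ in measure on }\Omega,\qquad a_n\to a\ \text{ in }L^1(\Omega).
\]

\emph{Strong convergence.}
Write \(\varphi^\sharp(t,x,v)=\varphi(t,x+tv,v)\) and
\(E_n(s,t)=\exp(-\int_s^ta_n^\sharp)\). Then
\begin{equation}\label{eq:duhamel}
 f_n^\sharp(t)=E_n(0,t)f_n(0)+I_n(t),\qquad
 I_n(t)=\int_0^tE_n(s,t)g_n^\sharp(s)\dd s .
\end{equation}
Fix \(t\). Define \(I_n^j\) by replacing \(g_n\) with \(\min\{g_n,j\}\), and
define \(I^j\) and \(I\) in the same way from \(a\) and \(g\). Then
\(I_n^j\to I^j\) in \(L^1(\T\times\{|v|<R\})\). Thus \(\int I^j\le1\), and
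\(I^j\) increases to the integrable function \(I\).

For \(K>1\) and \(y,z>0\) we have \(z\le Ky+(z-y)\log(z/y)/\log K\). As in
\cite{DL}, this gives \(g_n\le Ka_nf_n+e_n/\log K+C/n\), where \(e_n\ge0\) is
bounded in \(L^1\) by the dissipation. Also
\(E_n(s,t)f_n^\sharp(s)\le f_n^\sharp(t)\). Therefore
\[
 0\le I_n-I_n^j\le
 Kf_n^\sharp(t)\int_0^t(a_n\one_{\{g_n>j\}})^\sharp\dd s
 +\frac1{\log K}\int_0^te_n^\sharp\dd s+\frac{Ct}n .
\]
The function \(f_n^\sharp(t)\) has integral one, and
\(\sup_n\int_\Omega a_n\one_{\{g_n>j\}}\to0\) as \(j\to\infty\). Choosing
\(K\) and then \(j\) large makes the right side small in measure for all
large \(n\). So \(I_n(t)\to I(t)\) locally in measure.

For the Cauchy problem, \eqref{eq:duhamel} now shows that \(f_n(t)\)
converges locally in measure for each \(t\). In the stationary case, the
first term in \eqref{eq:duhamel} has \(L^1\) norm at most \(e^{-ct}\), and
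\(t\) is arbitrary. So \(f_n\) again converges locally in measure. By
\eqref{eq:uniform}, \(f_n\to f\) strongly in \(L^1\) on bounded time
intervals, and \(f\) satisfies \eqref{eq:duhamel} with \(a\) and \(g\).

Thus \(f^\sharp\) is absolutely continuous in \(t\) for almost every
\((x,v)\), with derivative \((g-af)^\sharp\). Apply the chain rule to
\(\beta_j(f^\sharp)\). The term \(\beta_j'(f)af\) is locally integrable, and
integration shows that \(\beta_j'(f)g\) is too. Hence \(f\) is a renormalised
solution. The bounds pass to the limit by Fatou's lemma. This proves (i) and
(ii).

\emph{Admissibility.}
Let \(\gamma=1\). The third moments are bounded, so \eqref{eq:balance}
follows from \eqref{eq:approx-balance}. Put
\(\mathcal H(f)=\int f\log(f/(\varrho_1M))\ge0\). Up to a constant,
\(-\log(\varrho_1M)=|v|^2/(2\tau)+\frac52\log\tau\). Combining
\eqref{eq:approx-H} with the mass and energy laws in
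\eqref{eq:approx-balance} gives
\begin{equation}\label{eq:approx-rel}
 \int_0^TD^n\dd t\le
 \eps\int_0^T\!\!\int f_nA\cdot\nabla\frac1\tau
 +\eps\mathcal H(f_n(0))+\frac{CT}n .
\end{equation}
In both cases \(\mathcal H(f_n(0))\) is bounded in \(n\). The third moment
need not be uniformly integrable, so we absorb its tail in the dissipation.
Apply \eqref{eq:tail} with \(S=\{|v|>R\}\). After exchanging incoming and
outgoing velocities, its last term is at most
\[
 \int\one_{\{|v|+|v_*|>R\}}f_nM_*e^{\theta|v_*|^2}\dd\mu
 \le\frac CR\int\jv^2f_n\dd v .
\]
By \eqref{eq:N}, the part of \(\int_0^TD_b^N\dd t\) coming from \(|v|>R\) is
therefore at least
\[
 c_1\int_0^T\!\!\int_{|v|>R}|v|^3f_n-C_T\Bigl(\frac1R+\frac1n\Bigr).
\]
For large \(R\) we have \(|A|\le|v|^3\) on \(|v|>R\). If
\(\Lambda\ge1/(c_1\tau_-^2)\), condition \eqref{eq:cond} lets us remove the
region \(|v|>R\) from both the bath dissipation and the flux in
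\eqref{eq:approx-rel}, at a cost \(C_T(1/R+1/n)\). Let \(n\to\infty\), using
Fatou's lemma on the left, and then let \(R\to\infty\). We obtain
\eqref{eq:entropy} with \(C_f=\eps\sup_n\mathcal H(f_n(0))\).
\end{proof}

\section{Estimates at Small Knudsen Number}\label{sec:hydro}

From now on \(\gamma=1\). Define \(w\ge-1\) and \(W\ge0\) by
\[
 f=\rho M(1+w)^2,\qquad W=\rho\int\jv^3w^2M\dd v ,
\]
with \(w=0\) where \(\rho=0\). For \(|\varphi(v)|\le C\jv^3\),
\begin{equation}\label{eq:moments}
 \int\varphi f\dd v=\rho(\varphi,1)+2\rho(\varphi,w)+O(W).
\end{equation}

\subsection{Pointwise Bounds by the Dissipation}

\begin{lemma}\label{lem:pointwise}
At every point where \(f\) has a finite third moment, \(\|w\|^2\le2\) and
\begin{align}
 \rho\|w\|_*^2&\le Cd_b,\label{eq:p1}\\
 \|\Delta_s-2\rho\Gamma w\|_\mu\le Cd_b,\qquad
 \rho\|w^\perp\|_*&\le C\bigl(\sqrt{d_s}+d_b\bigr),\label{eq:p2}\\
 W&\le C\bigl(d_b+\|w\|^{1/2}\rho\|w^\perp\|\bigr),\label{eq:p3}\\
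 \Bigl|h_f-\int Af\dd v\Bigr|&\le CW .\label{eq:p4}
\end{align}
The constant depends only on \(\tau_\pm\).
\end{lemma}

\begin{proof}
Since \(\int(1+w)^2M\dd v=1\), the mean \(\bar w=(w,1)\) equals
\(-\|w\|^2/2\). It is at least \(-1\), so \(\|w\|^2\le2\) and
\(\|w-\bar w\|^2=2|\bar w|-\bar w^2\ge\bar w^2\). Thus
\(\|w\|_*\le C\|w-\bar w\|_*\). As \(\Delta_b=\sqrt{\rho MM_*}\,(w'-w)\),
\eqref{eq:sqrt} and \eqref{eq:gap} give \eqref{eq:p1}.

Next, \(\Delta_s-2\rho\Gamma w=\rho\sqrt{MM_*}\,(w'w_*'-ww_*)\), which has
norm at most \(C\rho\|w\|_*^2\) in \(L^2(\mu)\). This proves the first part
of \eqref{eq:p2}. The second follows from \eqref{eq:sqrt} and \eqref{eq:gap}.

For \eqref{eq:p3}, take \(\theta,R_0\) from Lemma~\ref{lem:drift}, and fix
\(R\ge R_0\) with \(e^{\theta R^2}\ge4\). The region \(|v|\le R\) contributes
at most \(C\rho\|w\|^2\) to \(W\). Put
\[
 S=\{|v|>R:\ (1+w)^2>e^{\theta|v|^2}\},\qquad S_0=\{|v|>R\}\setminus S .
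\]
On \(S_0\) we have \(|w|\le e^{\theta|v|^2/2}\). Writing
\(w^2=w\,\Pi w+ww^\perp\), we obtain
\[
\begin{aligned}
 \int_{S_0}\jv^3w^2M
 &\le C\|w\|^2+\|w^\perp\|\Bigl(\int\jv^6|w|e^{\theta|v|^2/2}M\Bigr)^{1/2}\\
 &\le C\|w\|^2+C\|w\|^{1/2}\|w^\perp\| .
\end{aligned}
\]
On \(S\) we have \(w\ge1\), so \(\rho w^2M\le f\) and
\(e^{\theta|v|^2}\le4w^2\). Use \eqref{eq:tail} with \(N=\infty\), the bound
\(f'\le2\rho M'(1+w'^2)\), and the inequality \(|v|^2-|v'|^2\le|v_*'|^2\):
\[
\begin{aligned}
 c_1\int_S\jv^3f
 &\le d_b+2\rho\int_{v\in S}MM_*e^{\theta|v|^2}\dd\mu
 +2\rho\int M'M_*'w'^2e^{\theta|v_*'|^2}\dd\mu\\
 &\le d_b+C\rho\|w\|_*^2 .
\end{aligned}
\]
Together with \eqref{eq:p1}, this proves \eqref{eq:p3}.

Finally, put \(E=P-\rho\tau I\). Expanding the definition of \(h_f\) gives
\[
 h_f-\int Af\dd v=-Eu-\tfrac12(\tr E)u+\rho|u|^2u .
\]
If \(W\le\rho\), then \(|u|+|E|/\rho\le C(W/\rho)^{1/2}\) by
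\eqref{eq:moments}, and \eqref{eq:p4} follows. If \(W>\rho\), both terms on
the left are at most \(C\int\jv^3f\dd v\le CW\), by Jensen's inequality.
\end{proof}

We record two consequences. By \eqref{eq:p1} and \eqref{eq:p3},
\begin{equation}\label{eq:c1}
 \int\jv^3|f-\rho M|\dd v\le C\bigl(\sqrt{\rho d_b}+d_b\bigr).
\end{equation}
Since \(A\perp\mathcal N\), we may use \eqref{eq:p2} when \(\alpha\ge1/2\),
and \eqref{eq:p1} when \(\delta\ge1/2\), to get
\begin{equation}\label{eq:c2}
 \Bigl|\int Af\dd v\Bigr|\le C\bigl(\rho\|w^\perp\|+W\bigr)
 \le C\bigl(\sqrt{(1+\rho)d}+d_b\bigr).
\end{equation}

\subsection{The Size of the Dissipation}

Assume now the hypotheses of Theorem~\ref{thm:fourier}, and let \(f_\eps\) be
admissible solutions. Since \(\tau\) is nonconstant, \eqref{eq:cond} gives
\(\delta\ge c\eps\). Choose any integers \(T_\eps\to\infty\) with
\(C_{f_\eps}\le\eps^3T_\eps\). A bar will denote the time average over
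\((0,T_\eps)\). For stationary states it has no effect.

\begin{proposition}\label{prop:dissipation}
If \(\Lambda\) is large enough, then \(\overline D\le C\eps^2\).
\end{proposition}

\begin{proof}
By \eqref{eq:entropy}, \(\overline D\) is finite. Inserting \eqref{eq:c2}
gives
\[
 \overline D\le C_0\eps\|\nabla\tau\|_\infty
 \Bigl(\overline D^{\,1/2}+\frac{\overline D}\delta\Bigr)+\eps^3 ,
\]
where \(C_0\) depends only on \(\tau_\pm\). If \(\Lambda\ge2C_0\), the term
containing \(\delta\) is at most \(\overline D/2\).
\end{proof}

\subsection{The Limit on a Time Interval}

Define the normalised collision integrands
\(\xi_b^\eps=\sqrt\delta\,\Delta_b/\eps\) and
\(\xi_s^\eps=\sqrt\alpha\,\Delta_s/\eps\). By \eqref{eq:sqrt},
\begin{equation}\label{eq:xi}
 2\|\xi_b^\eps\|_\mu^2\le\frac{\delta d_b}{\eps^2},\qquad
 \|\xi_s^\eps\|_\mu^2\le\frac{\alpha d_s}{\eps^2}.
\end{equation}

\begin{proposition}\label{prop:window}
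Let \(f_\eps\) be solutions satisfying \eqref{eq:balance} and
\(\int_0^3D\dd t\le K\eps^2\). Put \(X=(1,2)\times\T\). Along a subsequence,
\(f_\eps\to\rho M\) in \(L^1(X\times\R;\jv^3)\), where
\(\rho\in W^{1,1}(\T)\) is a probability density independent of \(t\). The
functions \(\xi_b^\eps,\xi_s^\eps\) converge weakly in
\(L^2(\dd t\dd x\dd\mu)\), and their limits satisfy, almost everywhere,
\begin{equation}\label{eq:limit}
 v\cdot\nabla_x(\rho M)=2\sqrt{\rho M}\int
 \bigl(\sqrt{1-\alpha_0}\,\xi_b+\sqrt{\alpha_0\rho}\,\xi_s\bigr)
 \sqrt{M_*}\,B\dd\sigma\dd v_* .
\end{equation}
If \(\alpha_0=1\), then \(\rho=\varrho_1\).
\end{proposition}

\begin{proof}
We have \(\int_0^3D_b\dd t\le K\eps^2/\delta\to0\). By \eqref{eq:c1},
\(f_\eps-\rho_\eps M\to0\) in \(L^1(\jv^3)\) over \((0,3)\). The friction
force in \eqref{eq:balance} satisfies
\begin{equation}\label{eq:friction}
 \frac\delta\eps\Bigl|\int vQ(f_\eps,M)\dd v\Bigr|
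 =\frac\delta\eps\Bigl|\int(f_\eps-\rho_\eps M)\Lb v\dd v\Bigr|
 \le C\sqrt{\rho_\eps}\,\frac{\delta\sqrt{d_b}}\eps+C\frac{\delta d_b}\eps .
\end{equation}
Here \(\delta\sqrt{d_b}/\eps\) has \(L^2\) norm at most \(\sqrt{K\delta}\), and
the last term is \(O(\eps)\) in \(L^1\). Thus \(\Div\mathsf T\) is bounded in
\(L^1\). By Proposition~\ref{prop:entropy}, \(f_\eps\) is weakly relatively
compact in \(L^1(X\times\R)\).

The identity \(b-a=2\sqrt a(\sqrt b-\sqrt a)+(\sqrt b-\sqrt a)^2\) turns the
renormalised equation into
\begin{equation}\label{eq:renorm}
 (\partial_t+v\cdot\nabla_x)\beta_j(f_\eps)
 =2\beta_j'(f_\eps)\sqrt{f_\eps}\int
 \bigl(\sqrt{\delta M_*}\,\xi_b^\eps+\sqrt{\alpha f_{\eps*}}\,\xi_s^\eps\bigr)
 B\dd\sigma\dd v_*+r_\eps ,
\end{equation}
where \(r_\eps=O(\eps)\) in \(L^1\) by \eqref{eq:xi}. The factor
\(\beta_j'(f_\eps)\sqrt{f_\eps}\) is bounded. By the Cauchy--Schwarz
inequality, the right side is bounded in \(L^1\) on bounded velocity sets.
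Lemma~\ref{lem:average} gives a subsequence with \(\rho_\eps\to\rho\) in
\(L^1(X)\). Hence \(f_\eps\to\rho M\).

Now \(m_\eps\to0\) and \(P_\eps\to\rho\tau I\). The mass law gives
\(\partial_t\rho=0\). By \eqref{eq:friction} the friction is uniformly
integrable on \(X\), so the momentum law gives \(\nabla(\rho\tau)\in L^1\). If
\(\alpha_0=1\), the friction tends to zero, so \(\rho\tau\) is constant.

Finally, \(\sqrt{f_\eps}\to\sqrt{\rho M}\) in \(L^2(X\times\R;\jv)\), and
\(\beta_1'(f_\eps)\sqrt{f_\eps}\) converges boundedly in measure. When
\eqref{eq:renorm} is tested with a compactly supported function, the
coefficients of \(\xi_b^\eps\) and \(\xi_s^\eps\) therefore converge strongly
in \(L^2(\dd t\dd x\dd\mu)\). Pass to the limit with \(j=1\). Since
\(\rho\in W^{1,1}\), we can use the chain rule and divide by
\(\beta_1'(\rho M)>0\). This gives \eqref{eq:limit}.
\end{proof}

\section{Fourier's Law}\label{sec:fourier}

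Put \(\Sigma=\int_\T\kappa|\nabla\tau|^2\tau^{-2}\dd x\). By
\eqref{eq:corrector}, \(\Sigma=\int_\T(A,Z^{\alpha_0})\cdot\nabla(1/\tau)\dd x\).

\subsection{Dominant Self Collisions}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}, and of
Theorem~\ref{thm:fourier} for \(\alpha_0=1\)]
Write \(Z=Z^1\). It is odd in \(v\) and satisfies
\[
 \Ls Z=A\cdot\nabla(1/\tau),\qquad\|Z\|_*\le C|\nabla\tau|,\qquad
 \Sigma=\int_\T\|\Gamma Z\|_\mu^2\dd x .
\]

\emph{Weak limits.}
We first show that
\begin{equation}\label{eq:claim}
 \overline{\int_\T(\xi_s^\eps,\Gamma Z)_\mu\dd x}\to\Sigma,\qquad
 \overline{\int_\T\bigl(\|w_\eps\|+|\rho_\eps-\varrho_1|\bigr)\dd x}\to0 .
\end{equation}
Consider a sequence as in Proposition~\ref{prop:window}. By
\eqref{eq:stream}, equation \eqref{eq:limit} becomes
\[
 -M\Ls Z=2\sqrt M\int\xi_s\sqrt{M_*}\,B\dd\sigma\dd v_* .
\]
The function \(\xi_s\) is even under exchange of the particles and odd under
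exchange of incoming and outgoing velocities. Multiplying by \(Z\) and
integrating in \(v\) therefore gives
\((\xi_s,\Gamma Z)_\mu=\|\Gamma Z\|_\mu^2\). Also
\(\rho_\eps\|w_\eps\|^2\to0\) in \(L^1(X)\) and \(\rho_\eps\to\varrho_1>0\), so
the bounded function \(\|w_\eps\|\) tends to zero in measure. The limits do
not depend on the subsequence. Thus \eqref{eq:claim} holds for such a
sequence, with the average taken over \((1,2)\).

Now fix \(K\). For an integer \(0\le i\le T_\eps-3\), call the interval
\((i+1,i+2)\) good if \(\int_i^{i+3}D\dd t\le K\eps^2\). The preceding
argument applies to every sequence of good intervals, after translation in
time. The convergence is therefore uniform over good intervals. By
Proposition~\ref{prop:dissipation}, the other intervals fill a fraction at
most \(C/K+2/T_\eps\) of \((0,T_\eps)\). Their contribution to the second
average in \eqref{eq:claim} is at most a constant times this fraction. By
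\eqref{eq:xi} and the Cauchy--Schwarz inequality, their contribution to the
first is at most a constant times its square root. Letting \(\eps\to0\) and
then \(K\to\infty\) proves \eqref{eq:claim}.

\emph{Strong convergence.}
By \eqref{eq:p2}, \eqref{eq:p3} and \eqref{eq:claim},
\begin{equation}\label{eq:W}
 \overline{\int_\T W}\le C\overline{D_b}
 +C\,\overline{D_s}^{\,1/2}\Bigl(\overline{\int_\T\|w_\eps\|}\Bigr)^{1/2}
 \le C\overline{D_b}+o(\eps).
\end{equation}
Put \(Z_\eps=2\rho_\eps w_\eps^\perp/\eps\). Then \eqref{eq:p2} gives
\begin{equation}\label{eq:xiZ}
 \|\alpha^{-1/2}\xi_s^\eps-\Gamma Z_\eps\|_\mu\le Cd_b/\eps .
\end{equation}
Since \((A,Z_\eps)\cdot\nabla(1/\tau)=(\Gamma Z_\eps,\Gamma Z)_\mu\), it
follows from \eqref{eq:moments} that
\[
 \frac1\eps\int f_\eps A\cdot\nabla\frac1\tau\dd v
 =\alpha^{-1/2}(\xi_s^\eps,\Gamma Z)_\mu
 +O\Bigl(|\nabla\tau|\frac{W+d_b}\eps\Bigr).
\]
Insert this in \eqref{eq:entropy}, and use \eqref{eq:xi}, \eqref{eq:claim}
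and \eqref{eq:W}:
\begin{equation}\label{eq:saturate}
 \overline{\int_\T\|\xi_s^\eps\|_\mu^2}+\frac{\delta\overline{D_b}}{\eps^2}
 \le\frac{\overline D}{\eps^2}
 \le\Sigma+C_1\|\nabla\tau\|_\infty\frac{\overline{D_b}}\eps+o(1).
\end{equation}
The constant \(C_1\) depends only on \(\tau_\pm\). Take \(\Lambda\ge2C_1\), so
that the term containing \(C_1\) is at most
\(\delta\overline{D_b}/(2\eps^2)\). Expanding a square and using
\eqref{eq:claim} again, we obtain
\[
 \overline{\int_\T\|\xi_s^\eps-\Gamma Z\|_\mu^2}
 +\frac{\delta\overline{D_b}}{2\eps^2}\longrightarrow0 .
\]
Since \(\delta\ge c\eps\), this gives \(\overline{D_b}=o(\eps)\). By
\eqref{eq:W}, \eqref{eq:xiZ}, \eqref{eq:gap} and \eqref{eq:saturate},
\begin{equation}\label{eq:strong}
 \overline{\int_\T W}=o(\eps),\qquad
 \overline{\int_\T\|Z_\eps-Z\|_*}\to0,\qquad
 \frac{\overline D}{\eps^2}\to\Sigma .
\end{equation}
By \eqref{eq:moments} and \eqref{eq:p4},
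\(h_{f_\eps}/\eps=(A,Z_\eps)+O(W/\eps)\). Hence the average of
\(\|h_{f_\eps}/\eps+\kappa_1\sqrt\tau\nabla\tau\|_{L^1}\) tends to zero. The
average of \(\|f_\eps-\varrho_1M\|_{L^1(\jv^3)}\) tends to zero by
\eqref{eq:c1} and \eqref{eq:claim}. The integers \(T_\eps\) were arbitrary,
subject only to a lower bound, so Theorem~\ref{thm:dynamic} follows.

\emph{The energy current.}
Let \(f_\eps\) be stationary. Since \(q_f=\int Af\dd v+\frac52\tau m\), it
remains to prove that \(\int m_\eps\cdot\varphi\dd x=o(\eps)\) for every
\(C^2\) vector field \(\varphi\). Solve
\(\nabla\cdot(\tau^{-1/2}(\varphi-\nabla\phi))=0\) on \(\T\). By Schauder
estimates, \(\psi=\tau^{-1/2}(\varphi-\nabla\phi)\) is a \(C^1\)
divergence-free field. Since \(\nabla\cdot m_\eps=0\), we have
\(\int m_\eps\cdot\varphi=\int\sqrt\tau\,m_\eps\cdot\psi\).

By symmetry and scaling, \(\Lb v=c_0\sqrt\tau\,v+\zeta\), where \(c_0>0\),
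\(\zeta\perp\mathcal N\), and \(\zeta/\tau\) is a function of
\(v/\sqrt\tau\). Test the momentum law with \(\psi\) and use
\eqref{eq:moments}:
\[
 \frac{c_0}\eps\int_\T\sqrt\tau\,m_\eps\cdot\psi
 =\frac1\delta\int_\T P_\eps:\nabla\psi-\int_\T(\zeta,Z_\eps)\cdot\psi+o(1).
\]
Only the trace-free part of \(P_\eps\) contributes to the first integral on
the right. This part equals
\(\eps(v\otimes v-\frac13|v|^2I,Z_\eps)+O(W)\). It is \(o(\eps)\) in \(L^1\),
by \eqref{eq:strong} and because \(Z\) is odd. As \(\delta\ge c\eps\), the
first term tends to zero. By scaling, \((\zeta,Z)\) is a constant multiple of
\(\nabla\tau\), whose integral against \(\psi\) vanishes. So the second term
also tends to zero.
\end{proof}

\subsection{A Nonvanishing Fraction of Bath Collisions}

\begin{proof}[Proof of Theorem~\ref{thm:fourier} for \(\alpha_0<1\)]
Put \(\delta_0=1-\alpha_0>0\). Proposition~\ref{prop:dissipation} gives
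\(D_b\le C\eps^2\). By \eqref{eq:p1} and \eqref{eq:p3},
\[
 \int_\T W\le CD_b+CD_b^{1/2}\Bigl(\int_\T\rho_\eps\|w_\eps\|\Bigr)^{1/2}
 =o(\eps).
\]
Put \(y_\eps=2\sqrt{\rho_\eps}\,w_\eps/\eps\) and, in this case,
\(Z_\eps=\sqrt{\rho_\eps}\,y_\eps\). By \eqref{eq:p1},
\(\int_\T\|y_\eps\|_*^2\) is bounded. Take a subsequence as in
Proposition~\ref{prop:window} along which \(y_\eps\) converges weakly in this
Hilbert norm to \(y\), and put \(Z=\sqrt\rho\,y\). The limits we identify do
not depend on the subsequence. By \eqref{eq:moments} and \eqref{eq:p4},
\begin{equation}\label{eq:fluxes}
 \frac{m_\eps}\eps=(v,Z_\eps)+o(1),\qquad
 \frac{h_{F_\eps}}\eps=\frac1\eps\int AF_\eps\dd v+o(1)=(A,Z_\eps)+o(1)
\end{equation}
in \(L^1(\T)\). Also \((1,Z_\eps)=-\rho_\eps\|w_\eps\|^2/\eps\to0\) in \(L^1\).
Hence \((1,Z)=0\), and \(J=(v,Z)\) is divergence free.

\emph{The limit equation.}
We have \(\xi_b^\eps=\frac12\sqrt{\delta MM_*}\,(y_\eps'-y_\eps)\). By
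\eqref{eq:p2}, \(\xi_s^\eps-\sqrt\alpha\,\Gamma Z_\eps\to0\) in
\(L^1(\T;L^2(\mu))\). Thus
\[
 \xi_b=\tfrac12\sqrt{\delta_0MM_*}\,(y'-y),\qquad
 \xi_s=\sqrt{\alpha_0}\,\Gamma Z ,
\]
and \eqref{eq:limit} becomes
\begin{equation}\label{eq:cell}
 (\delta_0\Lb+\alpha_0\rho\Ls)Z
 =-\frac{v\cdot\nabla(\rho\tau)}\tau+\rho A\cdot\nabla\frac1\tau .
\end{equation}
Let \(\mathcal A\), \(Y\) and \(\eta=\eta_{\alpha_0}(\rho)\) be as in
\eqref{eq:coeff}, and put
\[
 G=\nabla\rho+\rho(1-\eta)\nabla\log\tau .
\]
By \eqref{eq:gap}, the unique solution of \eqref{eq:cell} with mean zero is
\begin{equation}\label{eq:Z}
 Z=-\frac\rho\tau\,Y(v/\sqrt\tau)\cdot\nabla\tau
 -(\mathcal A^{-1}v)(v/\sqrt\tau)\cdot G .
\end{equation}
Consequently \(J=-\sqrt\tau\,\mathsf k(\rho)G\), where
\(\mathsf k(\rho)=(v_1,\mathcal A^{-1}v_1)\) is computed at temperature one.
The function \(\mathsf k\) is smooth on \([0,\infty)\), and is bounded above
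by \eqref{eq:gap}. It is bounded below by \(1/(v_1,\mathcal Av_1)\), which
does not depend on \(\rho\) because \(\Ls v_1=0\).

\emph{The mass flux vanishes.}
Put \(U=\sqrt\tau\int_0^\rho\mathsf k\). Then \(U\in W^{1,1}\subset L^{3/2}\),
and \(\nabla U=-J+V\) with \(|V|\le CU\). Hence \(\Delta U=\nabla\cdot V\). By
the Calder\'on--Zygmund inequality, \(U\in L^p\) implies \(U\in W^{1,p}\) for
\(1<p<\infty\). Using this with \(p=3/2,3,6\) and Sobolev embedding, we find
\(\rho\in W^{1,6}\subset L^\infty\). In particular \(J\in L^2\).

Let \(\Xi(\rho,\tau)\) be the value at temperature one of the solution of
\eqref{eq:ode} that equals \(\rho\) at temperature \(\tau\). This is a \(C^1\)
function with \(\partial_\rho\Xi>0\), and
\(\nabla[\Xi(\rho,\tau)]=\partial_\rho\Xi\;G\). Testing \(\nabla\cdot J=0\)
with \(\Xi(\rho,\tau)\in H^1\) gives
\[
 \int_\T\sqrt\tau\,\mathsf k(\rho)\,\partial_\rho\Xi\,|G|^2\dd x=0 .
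\]
So \(G=0\), \(J=0\), and \(\Xi(\rho,\tau)\) is constant. Since \(\rho\) has
mass one, \(\rho=\varrho_{\alpha_0}\). By \eqref{eq:Z}, \(Z=Z^{\alpha_0}\).

\emph{Strong convergence.}
Multiply \eqref{eq:cell} by \(Z/\rho\) and use \((v,Z)=0\). This gives
\[
 \int_\T\bigl(2\|\xi_b\|_\mu^2+\|\xi_s\|_\mu^2\bigr)
 =\int_\T\frac1\rho\bigl(Z,(\delta_0\Lb+\alpha_0\rho\Ls)Z\bigr)=\Sigma .
\]
On the other hand, \eqref{eq:xi}, \eqref{eq:entropy} and \eqref{eq:fluxes}
give
\[
 \int_\T\bigl(2\|\xi_b^\eps\|_\mu^2+\|\xi_s^\eps\|_\mu^2\bigr)
 \le\frac D{\eps^2}\le\Sigma+o(1).
\]
The weak convergence of \((\xi_b^\eps,\xi_s^\eps)\) is therefore strong, and
\(D/\eps^2\to\Sigma\). By \eqref{eq:gap},
\[
 \|Z_\eps-Z\|_*\le
 C\bigl\|\sqrt{\rho_\eps/\delta}\;\xi_b^\eps-\sqrt{\rho/\delta_0}\;\xi_b\bigr\|_\mu
 +C|(1,Z_\eps)|\longrightarrow0\quad\text{in }L^1(\T).
\]
Now \eqref{eq:fluxes} and \eqref{eq:corrector} show that \(m_\eps/\eps\to0\),
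and that \(h_{F_\eps}/\eps\) and \(q_{F_\eps}/\eps\) both converge to
\(-\kappa\nabla\tau\), in \(L^1(\T)\).
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AN00} L. Arkeryd and A. Nouri, \(L^1\) solutions to the stationary
Boltzmann equation in a slab, \emph{Ann. Fac. Sci. Toulouse Math.} (6) 9
(2000), 375--413.

\bibitem{AN02} L. Arkeryd and A. Nouri, The stationary Boltzmann equation in
\(\mathbb R^n\) with given indata, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}
(5) 1 (2002), 359--385.

\bibitem{BGL} C. Bardos, F. Golse and C. D. Levermore, Fluid dynamic limits
of kinetic equations II, \emph{Comm. Pure Appl. Math.} 46 (1993), 667--753.

\bibitem{BCL} M. Bisi, J. A. Ca\~nizo and B. Lods, Entropy dissipation
estimates for the linear Boltzmann operator, \emph{J. Funct. Anal.} 269
(2015), 1028--1069.

\bibitem{BLR} F. Bonetto, J. L. Lebowitz and L. Rey-Bellet, Fourier's law: a
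challenge to theorists, in \emph{Mathematical Physics 2000}, Imperial College
Press, 2000, 128--150.

\bibitem{BD} F. Bouchut and L. Desvillettes, A proof of the smoothing
properties of the positive part of Boltzmann's kernel, \emph{Rev. Mat.
Iberoamericana} 14 (1998), 47--61.

\bibitem{CLM} E. A. Carlen, J. L. Lebowitz and C. Mouhot, Exponential
approach to, and properties of, a non-equilibrium steady state in a dilute
gas, \emph{Braz. J. Probab. Stat.} 29 (2015), 372--386.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, On the Cauchy problem for
Boltzmann equations: global existence and weak stability, \emph{Ann. of
Math.} 130 (1989), 321--366.

\bibitem{EGLM} R. Esposito, P. Garrido, J. L. Lebowitz and R. Marra,
Diffusive limit for a Boltzmann-like equation with non-conserved momentum,
arXiv:1904.13253.

\bibitem{EGKM13} R. Esposito, Y. Guo, C. Kim and R. Marra, Non-isothermal
boundary in the Boltzmann theory and Fourier law, \emph{Comm. Math. Phys.}
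323 (2013), 177--239.

\bibitem{EGKM18} R. Esposito, Y. Guo, C. Kim and R. Marra, Stationary
solutions to the Boltzmann equation in the hydrodynamic limit, \emph{Ann.
PDE} 4 (2018), article 1.

\bibitem{EGMW} R. Esposito, Y. Guo, R. Marra and L. Wu, Ghost effect from
Boltzmann theory, arXiv:2301.09427.

\bibitem{ELM} R. Esposito, J. L. Lebowitz and R. Marra, The Navier--Stokes
limit of stationary solutions of the nonlinear Boltzmann equation, \emph{J.
Stat. Phys.} 78 (1995), 389--412.

\bibitem{EM} R. Esposito and R. Marra, Stationary non equilibrium states in
kinetic theory, \emph{J. Stat. Phys.} 180 (2020), 773--809.

\bibitem{EvM} J. Evans and A. Menegaki, Properties of non-equilibrium steady
states for the non-linear BGK equation on the torus, 2025.

\bibitem{EP} J. Evans and A. Pilakoutas, Hypocoercivity for a thermostatted
Boltzmann equation, arXiv:2611.07999.

\bibitem{FG} J. Fr\"ohlich and Z. Gang, Exponential convergence to the
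Maxwell distribution for some class of Boltzmann equations, \emph{Comm.
Math. Phys.} 314 (2012), 525--554.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity
of the moments of the solution of a transport equation, \emph{J. Funct.
Anal.} 76 (1988), 110--125.

\bibitem{GSR04} F. Golse and L. Saint-Raymond, The Navier--Stokes limit of
the Boltzmann equation for bounded collision kernels, \emph{Invent. Math.}
155 (2004), 81--161.

\bibitem{GSR09} F. Golse and L. Saint-Raymond, The incompressible
Navier--Stokes limit of the Boltzmann equation for hard cutoff potentials,
\emph{J. Math. Pures Appl.} 91 (2009), 508--552.

\bibitem{HWWY} F. Huang, Yi Wang, Yong Wang and T. Yang, Justification of
diffusion limit for the Boltzmann equation with a non-trivial profile,
arXiv:1505.02258.

\bibitem{Lions} P.-L. Lions, Compactness in Boltzmann's equation via Fourier
integral operators and applications I, II, \emph{J. Math. Kyoto Univ.} 34
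(1994), 391--427, 429--461.

\bibitem{MT} N. Masmoudi and M. L. Tayeb, Diffusion limit of a semiconductor
Boltzmann--Poisson system, \emph{SIAM J. Math. Anal.} 38 (2007), 1788--1807.

\bibitem{Medina} R. Medina, The Boltzmann equation with non-isothermal
Maxwell boundary conditions, arXiv:2604.13572.

\bibitem{Mouhot} C. Mouhot, Explicit coercivity estimates for the linearized
Boltzmann and Landau operators, \emph{Comm. Partial Differential Equations}
31 (2006), 1321--1348.

\bibitem{OAI} OpenAI, Nonuniqueness for the periodic hard-sphere Boltzmann
equation, preprint, September 2026, github.com/openai/math.

\bibitem{Serre} D. Serre, Divergence-free positive symmetric tensors and
fluid dynamics, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 35
(2018), 1209--1234; arXiv:1705.00331.

\end{thebibliography}
}

\end{document}
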